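\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Spaces of real matrices of large rank]{K-theory and spaces of real matrices of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell(m,n,k)$ be the largest dimension of a linear space of real $m\times n$ matrices whose non-zero members all have rank greater than $k$. We show that it exceeds its complex counterpart $(m-k)(n-k)$ by $O(\mu\log((m+n)/\mu))$ at most, where $\mu=\min\{k,m-k,n-k\}$. For even $m,n,k$, the $K$-ring of a real Grassmann manifold gives an explicit bound. It follows that the least number of linear measurements which determine every real $n\times n$ matrix of rank at most $r$ is asymptotic to $4nr-4r^2$, uniformly in $r<n/2$. This settles the real case of a problem of Eldar, Needell and Plan to leading order.
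\end{abstract}
\maketitle

\section{Introduction}
Let $M_{m,n}$ denote the space of real $m\times n$ matrices. For $0\le k\le\min\{m,n\}$, let $\ell(m,n,k)$ be the largest dimension of a linear subspace of $M_{m,n}$ in which every non-zero matrix has rank greater than $k$. Throughout we put $a=m-k$ and $b=n-k$. The matrices of rank at most $k$ form a cone of codimension $ab$, so a general subspace of dimension $ab$ meets it only at the origin. Over $\C$ no larger subspace does so, but over $\R$ there may be larger ones. The purpose of this paper is to bound the excess
\[\epsilon(a,b,k):=\ell(m,n,k)-ab\ge 0.\]

The extreme values of $k$ are classical. By Adams \cite{adams} and Adams, Lax and Phillips \cite{alp}, $\ell(n,n,n-1)$ is the Radon--Hurwitz number $\rho(n)$. The number $mn-\ell(m,n,1)$ is the least $q$ for which there is a non-singular bilinear map $\R^m\times\R^n\to\R^q$. Bounds for it with logarithmic error come from the work of Astey \cite{astey} and Davis \cite{davis}. Intermediate ranks were studied by Rees \cite{rees}, by Falikman, Friedland and Loewy \cite{ffl}, and by Friedland and Libgober \cite{fl}. In particular $\epsilon=0$ whenever the complex determinantal variety has odd degree. Causin \cite{causin} used $K$-theory to treat $a=b=2$ with $n$ even.

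The same question arises in low-rank matrix recovery. Let $q(n,r)$ be the least $q$ such that some linear map $M_{n,n}\to\R^q$ is injective on the matrices of rank at most $r$, where $1\le r<n/2$. Eldar, Needell and Plan \cite{enp} proved that $q(n,r)\le 4nr-4r^2$ and asked whether this is tight. Xu \cite{xu} showed that it is tight over $\C$, and over $\R$ when $n-r$ is a power of $2$. He also showed that $q(4,1)\le 11$, so that it is not always tight over $\R$.

Odd degrees are rare, and passing to a smaller size of odd degree can cost a constant factor. For instance, if $n$ is a power of $2$, Xu's theorem applied to a submatrix gives only $q(n,1)\ge 2n$, against the upper bound $4n-4$. As far as we are aware, even the leading term of $q(n,r)$ has not been determined.

We determine the leading terms of $q(n,r)$ and of $mn-\ell(m,n,k)$ in all ranges of the parameters. Write $\nu$ for the $2$-adic valuation, and $P(s,t,u)$ for the number of plane partitions in an $s\times t\times u$ box. Our two main results are as follows. They are proved in \S3 and \S5 respectively.

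\begin{theorem}\label{even}
Suppose that $m,n,k$ are even. Then
\[ab\le \ell(m,n,k)\le ab+2\,\nu\bigl(P(a/2,b/2,k/2)\bigr).\]
\end{theorem}

\begin{theorem}\label{all}
There is an absolute constant $C$ such that, whenever $\mu:=\min\{a,b,k\}\ge1$,
\[ab\le \ell(m,n,k)\le ab+C\mu\log_2\frac{m+n}{\mu}.\]
\end{theorem}

Thus $mn-\ell(m,n,k)$ is asymptotic to $k(m+n-k)$ as $m+n\to\infty$, uniformly in $k$. Also $\ell(m,n,k)$ is asymptotic to $ab$ as soon as $\max\{a,b\}/\log(m+n)\to\infty$. For the recovery problem the constants are explicit.

\begin{corollary}\label{recovery}
For $1\le r<n/2$ we have
\[4nr-4r^2-2r\log_2(32n/r)\le q(n,r)\le 4nr-4r^2.\]
\end{corollary}

In the example above, with $n=2^j$, Theorem \ref{even} gives $q(n,1)\ge 4n-2j-2$. The method also applies to symmetric matrices and to multiple eigenvalues; see Theorem \ref{symmetric}. We do not find the exact value of $\ell(m,n,k)$, which is unknown already for $k=1$. The sharpness of the error terms is discussed in Remark \ref{sharp}.

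The key idea is taken from the computation of the $K$-ring of real Grassmann manifolds by Podder and Sankaran \cite{ps}. They present the exterior powers of the canonical bundles by generators and relations, and show that the Hopf bundle contributes a class whose order is a large power of $2$. When that class is set equal to zero, their ring becomes the \emph{integral} cohomology ring of a complex Grassmann manifold of half the size \cite[\S5]{ps}. We show that the index detects this ring integrally. So an Euler class which may vanish mod $2$ is replaced by a non-zero integer, and only its valuation enters the bound.

The use of divisibility of indices goes back to Atiyah and Hirzebruch \cite{ah} and Mayer \cite{mayer}. Walgenbach \cite{walgenbach} applied it to immersions of homogeneous spaces, and Kech, Vrana and Wolf \cite{kvw} applied non-immersion theorems to the tomography of Hermitian matrices. For the halving phenomenon in rational cohomology, see Feh\'er and Matszangosz \cite{fm}. When $k$ is odd and $m,n$ are even, a second real line bundle appears. We then carry out the same computation in a cohomology theory of height two, following the lead of \cite{astey} and \cite{davis}.

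\section{Spinors and plane partitions}
We first recall the divisibility argument in the form that we need. Let $\theta$ be the complexified Hopf bundle over $\R P^{d-1}$. By \cite[Theorem 7.3]{adams}, $K(\R P^{d-1})$ is the direct sum of $\Z$ and a cyclic group of order $2^{\lfloor(d-1)/2\rfloor}$ generated by $\theta-1$. For a closed even-dimensional spin$^c$ manifold $Y$, let $\ind:K(Y)\to\Z$ be the direct image. If the first Chern class of the spin$^c$ structure is torsion, then $\ind(\omega)=\langle \widehat A(Y)\ch(\omega),[Y]\rangle$.

\begin{proposition}\label{spinor}
Let $\cN$ be a real spin$^c$ bundle of even rank over $Y$, with spinor bundle $S=S^+\oplus S^-$. Suppose that $\cN$ has $d\ge1$ sections which are linearly independent at every point. Then $2^{\lceil d/2\rceil}$ divides $\ind(\omega S)$ for all $\omega\in K(Y)$.
\end{proposition}
\begin{proof}
Clifford multiplication by linear combinations of the sections gives an isomorphism $S^+\cong S^-\otimes\theta$ over $Y\times\R P^{d-1}$. Multiply by $\omega$ and take the direct image along $Y$. We obtain $\ind(\omega S^+)=\ind(\omega S^-)\,\theta$ in $K(\R P^{d-1})$. Hence the two indices are equal and are divisible by $2^{\lfloor(d-1)/2\rfloor}$. Their sum is $\ind(\omega S)$.
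\end{proof}

\subsection{Plane partitions}
The function $P$ is symmetric in its three arguments, and MacMahon's formula reads
\begin{equation}\label{macmahon}
P(s,t,u)=\prod_{i=1}^s\prod_{j=1}^t\frac{u+i+j-1}{i+j-1}.
\end{equation}
Let $0\le t\le N$. Put $e_j=\binom Nj$ and $h_j=\binom{N+j-1}{j}$, both being zero for $j<0$. The Schur function of the rectangle with $t$ rows and $s$ columns, evaluated at $N$ ones, equals $P(s,t,N-t)$. So the Jacobi--Trudi identities give
\begin{equation}\label{jt}
P(s,t,N-t)=\det(e_{t+j-i})_{1\le i,j\le s}=\det(h_{s+j-i})_{1\le i,j\le t}.
\end{equation}
See \cite[Chapter I, \S\S3--5]{macdonald}. Valuations of such products are studied in detail in \cite{fk}. The following estimate is enough for us.

\begin{lemma}\label{valuation}
If $s\ge1$, then $\nu(P(s,t,u))\le s\log_2\bigl(8(s+t+u)/s\bigr)$.
\end{lemma}
\begin{proof}
For $q=2,4,8,\ldots$, let $f_q$ be the number of numerators in \eqref{macmahon} divisible by $q$, minus the number of such denominators. Then $\nu(P)=\sum f_q$. Each value of $i$ contributes at most $1$ to $f_q$, and any $q$ consecutive values of $i$ together contribute $0$. Hence $f_q\le\min\{s,q\}$. Also $f_q=0$ when $q>s+t+u$. The terms with $q\le s$ add up to at most $2s$, and at most $1+\log_2((s+t+u)/s)$ terms remain.
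\end{proof}

\section{The $K$-ring of $G_{m,a}$ and the even case}
In this section $a=2s$ and $k=2t$, with $s,t\ge1$. Let $G=G_{m,a}$ be the Grassmann manifold of $a$-planes in $\R^m$. Let $\gamma$ be the canonical bundle and $\beta$ its orthogonal complement. We have $TG\oplus(\gamma\otimes\gamma)\cong m\gamma$. By the splitting principle, both $m\gamma$ and $\gamma\otimes\gamma$ are orientable, with $w_2$ a multiple of $w_1(\gamma)^2$. This class is the reduction of the torsion class $c_1(\det\gamma^\C)$. So $G$ has a spin$^c$ structure with torsion first Chern class, and we fix one.

Let $\Lambda=H^*(\C G_{s+t,s};\Z)$, where $\C G_{s+t,s}$ is the complex Grassmann manifold. Denote by $y_1,\ldots,y_s$ and $y'_1,\ldots,y'_t$ the Chern roots of the duals of the canonical subbundle and quotient bundle. Then $\Lambda$ is generated by the elementary symmetric functions of the $y_i$ and of the $y_j'$, subject to
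\begin{equation}\label{whitney}
\prod_i(1+y_iT)\prod_j(1+y'_jT)=1.
\end{equation}
Let $\tau:\Lambda\to\Z$ be evaluation on the fundamental class, so that $\tau((y_1\cdots y_s)^t)=1$.

Write $\pm\alpha_i$ and $\pm\alpha'_j$ for the rational Chern roots of $\gamma^\C$ and $\beta^\C$. The first assertion below is a form of the description in \cite[\S5]{ps}.

\begin{lemma}\label{functional}
The substitutions $y_i\mapsto 2\cosh\alpha_i-2$ and $y'_j\mapsto2\cosh\alpha'_j-2$ define a ring homomorphism $\chi:\Lambda\to H^*(G;\mathbb Q)$ with image in $\ch(K(G))$. Moreover, there exists $\omega\in K(G)$ such that
\[\langle\widehat A(G)\,\ch(\omega)\,\chi(\lambda),[G]\rangle=\tau(\lambda)\quad\text{for all }\lambda\in\Lambda.\]
\end{lemma}
\begin{proof}
Under the substitution we have
\begin{equation}\label{exterior}
\sum_p\ch(\Lambda^p\gamma^\C)T^p=\prod_{i=1}^s\bigl((1+T)^2+y_iT\bigr),
\end{equation}
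and likewise for $\beta$. The product of the two series is $(1+T)^m$. This is relation \eqref{whitney} in the variable $T/(1+T)^2$, so $\chi$ is well defined. Comparing coefficients in \eqref{exterior} shows inductively that the elementary symmetric functions of the $y_i$ map into $\ch(K(G))$. The same holds for the $y_j'$.

It follows that $\phi(\lambda):=\langle\widehat A(G)\chi(\lambda),[G]\rangle$ is an integer for every $\lambda$. Now $\chi((y_1\cdots y_s)^t)=(\alpha_1\cdots\alpha_s)^{2t}$ is, up to sign, the Euler class of $k\gamma$. The first $k$ coordinate functions on $\R^m$ define a section of $k\gamma$ with exactly one zero, which is transverse. Hence $\phi((y_1\cdots y_s)^t)=\pm1$.

By Poincar\'e duality in $\Lambda$, there is a $c\in\Lambda$ with $\phi(\lambda)=\tau(c\lambda)$ for all $\lambda$. Its constant term is $\pm1$, so it is a unit. Choose $\omega$ with $\ch(\omega)=\chi(c^{-1})$.
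\end{proof}

We let matrices act on row vectors. A matrix in $M_{m,n}$ then has rank greater than $k$ if and only if its kernel in $\R^m$ has dimension less than $a$.

\medskip\noindent
{\em Proof of Theorem \ref{even}}: If one of $a,b,k$ is zero, then $\ell(m,n,k)=ab$. Otherwise write $b=2u$ and $n=2N$, so that $N=t+u$. Let $\cV\subset M_{m,n}$ be a subspace of dimension $\ell=\ell(m,n,k)$ whose non-zero members have rank greater than $k$. None of these members vanishes on an $a$-plane. So restriction embeds $\cV$ in every fibre of $\cN=\mathrm{Hom}(\gamma,\R^n)\cong N\gamma^\C$.

The spinor bundle of the complex bundle $\cN$ is its exterior algebra. By \eqref{exterior}, its Chern character is $\chi(\lambda)$, where $\lambda=\prod_i(4+y_i)^N$. The dual Cauchy identity \cite[Chapter I, \S4]{macdonald} gives the coefficient of the Schur function $(y_1\cdots y_s)^t$ in $\lambda$:
\[\tau(\lambda)=4^{sN-st}P(s,t,N-t)=2^{ab/2}P(s,t,u).\]
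By Lemma \ref{functional} and Proposition \ref{spinor}, this integer is divisible by $2^{\lceil\ell/2\rceil}$. \hfill$\Box$

\medskip
The parities of the parameters can be changed at a small cost. Note that $\epsilon(a,b,k)=\epsilon(b,a,k)$, and that $\epsilon(a,b,k)=0$ if $abk=0$.

\begin{lemma}\label{moves}
For arbitrary $a,b,k\ge0$ we have\\
(i) $\epsilon(a,b,k)\le\epsilon(a-1,b,k)+k$ if $a\ge1$,\\
(ii) $\epsilon(a,b,k)\le\epsilon(a,b+1,k)+a$,\\
(iii) $\epsilon(a,b,k)\le\epsilon(a,b+1,k-1)+a$ if $k\ge1$.
\end{lemma}
\begin{proof}
Keeping only the matrices whose last row is zero gives $\ell(m,n,k)\le\ell(m-1,n,k)+n$. Adding a zero column gives $\ell(m,n,k)\le\ell(m,n+1,k)$. Deleting a row lowers the rank by at most one, so $\ell(m,n,k)\le\ell(m-1,n,k-1)$. These are (i), (ii) and (iii).
\end{proof}

\noindent
{\em Proof of Corollary \ref{recovery}}: A linear map is injective on matrices of rank at most $r$ if and only if its kernel contains no non-zero matrix of rank at most $2r$. Hence
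\[q(n,r)=n^2-\ell(n,n,2r)=4nr-4r^2-\epsilon(n-2r,n-2r,2r).\]
If $n$ is even, the last term is at most $2r\log_2(8n/r)$ by Theorem \ref{even} and Lemma \ref{valuation}. If $n$ is odd, two applications of Lemma \ref{moves}(i) reduce us to $n-1$ at a cost of $4r$. \hfill$\Box$

\medskip
As a further application we consider symmetric matrices. Those with a kernel of dimension at least $a$ form a cone of codimension $\binom{a+1}{2}$. So the leading term in the next bound cannot be lowered.

\begin{theorem}\label{symmetric}
Let $1\le a\le n$. Let $\cV$ be a space of real symmetric $n\times n$ matrices whose non-zero members have kernels of dimension less than $a$. Then
\[\dim\cV\le\binom{a+3}{2}+(a+2)\log_2(n+1)+3.\]
\end{theorem}
\begin{proof}
If $n$ is odd, add a zero row and a zero column, which raises $n$ and $a$ by one. Then raise $a$ by one if it is odd. It now suffices to prove
\begin{equation}\label{symeven}
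\dim\cV\le\binom{a+1}{2}+a\log_2n+3
\end{equation}
when $a=2s$ and $n=2s+2t$. We may assume that $t\ge1$ and $\cV\neq0$.

Let $\pi:\widetilde G\to G=G_{n,a}$ be the double cover by oriented planes, with the induced spin$^c$ structure. Let $\cN$ be the pull-back of $\mathrm{Sym}^2\gamma\oplus(\gamma\otimes\beta)$, with a trivial line bundle added if $s$ is odd. Taking the blocks of a matrix with respect to $\gamma\oplus\beta$ embeds $\cV$ in every fibre of $\cN$.

Up to sign, the non-zero weights of $\cN$ are $2\alpha_i$, $\alpha_i\pm\alpha_j$ for $i<j$, and $\alpha_i\pm\alpha'_j$. Their sum is divisible by $2$, so $\cN$ is spin. The zero weight occurs $2\lceil s/2\rceil$ times. Since
\[4\cosh\tfrac{\alpha+\alpha'}2\cosh\tfrac{\alpha-\alpha'}2=2\cosh\alpha+2\cosh\alpha',\]
the spinor bundle $S$ has Chern character $\pi^*\chi(\lambda)$, where
\[\lambda=2^{\lceil s/2\rceil-s}\prod_{i\le j}(4+y_i+y_j)\prod_{i,j}(4+y_i+y'_j)\in\Lambda.\]

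The $y_i+y_j$ and $y_i+y_j'$ are the Chern roots of the bundle of symmetric forms on $\C^{s+t}$ modulo those whose kernel contains the canonical subspace. Its $st$-th Chern number is the degree $\delta$ of the variety of complex symmetric matrices of size $s+t$ and corank at least $s$. By Harris and Tu \cite{ht},
\[\delta=\prod_{i=0}^{s-1}\binom{s+t+i}{s-i}\Big/\binom{2i+1}{i}.\]
A non-zero binomial coefficient $\binom pq$ has valuation at most $\log_2p$, so $\nu(\delta)\le s\log_2n$. With $\omega$ as in Lemma \ref{functional},
\[\ind(\pi^*\omega\cdot S)=2\tau(\lambda)=2^{1+\lceil s/2\rceil+s^2}\delta.\]
Proposition \ref{spinor} now gives $\dim\cV\le 2s^2+s+3+2\nu(\delta)$, which implies \eqref{symeven}.
\end{proof}

The symmetric matrices having some eigenvalue of multiplicity at least $a\ge2$ form a cone of codimension $\binom{a+1}2-1$. So the least dimension which forces a subspace to contain a non-zero such matrix is $\binom{a+1}{2}+O(a\log n)$. The case $a=2$ is the problem of Lax \cite{lax}, solved by Friedland, Robbin and Sylvester \cite{frs}. For larger $a$, see \cite{ffl} for special values of $n$. The general bound of Friedland and Loewy \cite{floewy}, which concerns the largest eigenvalue, is of order $an$.

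\section{The ring $D$}
In $K$-theory, the Euler class $1-\theta$ of the Hopf bundle becomes $2$ when $\theta$ is sent to $-1$. We need a substitute for this specialization which handles two Hopf bundles at once. It is provided by Drinfeld's ring of level structures \cite[\S4]{drinfeld}, whose construction we recall. The symbol $\doteq$ denotes equality up to a unit.

Let $E$ be the Morava $E$-theory of a formal group of height two over $\mathbb F_2$; see \cite{rezk}. It is an even periodic multiplicative cohomology theory with $E^0=\Z_2[[\varpi]]$, where $\Z_2$ denotes the $2$-adic integers. Let $F$ be its formal group law. The series $[2](z)=2z+\cdots$ is congruent to $\varpi z^2$ modulo $(2,z^3)$, and to a unit times $z^4$ modulo $(2,\varpi)$.

\begin{lemma}\label{drinfeld}
There is a finite $E^0$-algebra $D$ which is a complete regular local ring of dimension two with residue field $\mathbb F_2$, and which has the following properties. Its maximal ideal $\fm$ is generated by two roots $x_1,x_2$ of $[2](z)$. If $x_3=x_1+_Fx_2$, then $2\doteq x_1x_2x_3$.
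\end{lemma}
\begin{proof}
Let $D_1=E^0[[x_1]]/([2](x_1)/x_1)$. It is finite and free over $E^0$ by Weierstrass preparation, and $2\in x_1D_1$. So $D_1$ is regular with parameters $x_1,\varpi$. In particular it is a domain, and $g(z)=[2](z)/(z(z-x_1))$ lies in $D_1[[z]]$. We have $g(0)\equiv\varpi$ modulo $x_1$.

Let $D=D_1[[x_2]]/(g(x_2))$. It is finite and free over $D_1$, and $\varpi\in(x_1,x_2)$. So $D$ is regular with parameters $x_1,x_2$. The roots $0,x_1,x_2,x_3$ of $[2](z)$ are distinct modulo $\fm^2$. Hence $[2](z)\doteq z(z-x_1)(z-x_2)(z-x_3)$. Now compare the coefficients of $z$.
\end{proof}

The next proposition is a version in $D$ of the non-vanishing results of Astey and Davis. In the statement, a power with a non-positive exponent generates the unit ideal.

\begin{proposition}\label{davis}
Let $x,y,w$ be $x_1,x_2,x_3$ in any order. Let $L\ge7$ and $0\le j\le2^L$ be integers. If $w^j\in(x^A,y^B)$, then $\min\{A,B,A+B-j\}\le25L$.
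\end{proposition}
\begin{proof}
The elements $x,y$ generate $\fm$, and $w\equiv x+y$ modulo $\fm^2$. Put $f=xy(x+y)$. Then $2-f\in\fm^4$ by Lemma \ref{drinfeld}. Hence
\[D=\Z_2[[x,y]]/(2-f-g)\quad\text{for some }g\in(x,y)^4.\]
Indeed, the right side is regular of dimension two and maps onto $D$.

Suppose that the conclusion fails. After decreasing $A$ and $B$, we may assume that $A,B>4L$ and $A+B-2=j+24L$. Let $I=(x^A,y^B)$ and $\Phi=(x+y)^{j+12L}$. Write $x+y$ as the sum of $w$ and an element of $\fm^2$, and expand. This shows that $\Phi\in(w^j)+\fm^{j+24L+1}\subset ID$. So in the graded ring $Q=\Z_2[x,y]/I$ we have $\Phi=(2-f-g)h$ for some $h\in Q$.

We now remove $g$. The ring $Q$ is free over $\Z_2$, and in $Q[1/2]$ we set
\[h_0=\frac{\Phi}{2-f}=\sum_{r\ge0}2^{-r-1}\Phi f^r.\]
Let $B_i$ be the operator which multiplies the component of degree $\deg\Phi+3r$ by $\binom{r+i}{i}$ for each $r\ge0$, and kills all other components. Then $\Phi/(2-f)^{i+1}=2^{-i}B_ih_0$. Therefore
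\[h=\sum_{i\ge0}\frac{g^i\Phi}{(2-f)^{i+1}}=(1+\Psi)h_0,\qquad\text{where }\Psi=\sum_{i\ge1}2^{-i}g^iB_i.\]

The $i$-th term of $\Psi$ raises degrees by at least $4i$. So $\Psi$ is nilpotent and preserves the lattice $\bigoplus_{p\ge0}2^{-\lfloor p/4\rfloor}Q_{\deg\Phi+p}$. This lattice contains $h$, and hence also $h_0$. Taking $r=4L$, we obtain $\Phi f^{4L}\in2^{L+1}Q$.

But the coefficient of $x^{A-1}y^{B-1}$ in $\Phi f^{4L}$ is $\binom{j+16L}{A-1-4L}$. It is non-zero, and its valuation is at most $\log_2(j+16L)<L+1$. This is a contradiction.
\end{proof}

We also need the analogue of the variables $y_i$ of \S3. Let $\bar z=[-1](z)$ and $p(z)=z\bar z\doteq z^2$. By Weierstrass division, $E^0[[z]]$ is free over $E^0[[p]]$ with basis $1,z$. It follows that every series invariant under $z\mapsto\bar z$ lies in $E^0[[p]]$. Hence
\begin{equation}\label{twoseries}
[2](z)\doteq z-\bar z=2z-c(p)\quad\text{for some }c(p)\in E^0[[p]].
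\end{equation}
The series $p(z)-p(z')$ vanishes at $z=z'$ and at $z=\bar z'$. On setting $z'=0$ we see that the remaining factor is a unit. So
\begin{equation}\label{halving}
p(z)-p(z')\doteq(z-_Fz')(z+_Fz'),\qquad x_i^2-p(z)\doteq(x_i+_Fz)^2.
\end{equation}
The second relation follows from the first because $\bar x_i=x_i$.

\section{The function $\ell(m,n,k)$ for arbitrary $m,n,k$}
In view of Lemma \ref{moves}, the essential remaining case is
\[a=2s+1\le b=2u+1,\qquad k=2t+1.\]
We assume this until the proof of Theorem \ref{all}. Thus $m=2M$ and $n=2N$, where $M=s+t+1\le N=u+t+1$. Let $R=D/(x_2^M)$. Since $x_1$ is not a zero divisor in $R$, we have $R\subset R[x_1^{-1}]$.

Fix $0\le\sigma<M$. Let $\Gamma=\Z/2\times\Z/2\times(S^1)^\sigma$, and let $\xi,\eta,\zeta_1,\ldots,\zeta_\sigma$ be the standard complex characters of its factors. Let $Z$ be the space of tuples $v=(v_0,\ldots,v_\sigma)$ of unit vectors with $v_0\in\R^m$ and $v_i\in\C^m$ for $i\ge1$. The group $\Gamma$ acts on $v_0$ through $\eta$ and on $v_i$ through $\zeta_i$. With the dot denoting the standard bilinear form, call $v$ a \emph{frame} if
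\begin{equation}\label{frame}
v_i\cdot v_i=0,\quad v_0\cdot v_i=0\quad(i\ge1),\qquad v_i\cdot v_j=v_i\cdot\bar v_j=0\quad(1\le i<j).
\end{equation}
In that case the $2\sigma+1$ real vectors $v_0,\mathrm{Re}\,v_i,\mathrm{Im}\,v_i$ are non-zero and pairwise orthogonal.

The Borel construction on $Z$ is $\mathcal B=B(\Z/2)\times\R P^{m-1}\times(\C P^{m-1})^\sigma$. The ring $E^0(B(\Z/2))=E^0[[x_1]]/([2](x_1))$ is free of rank $4$ over $E^0$. The Gysin sequence of $\R P^{m-1}\to\C P^{M-1}$ gives $E^0(\R P^{m-1})=E^0[x_2]/(x_2^M,[2](x_2))$. So the K\"unneth formula yields a ring homomorphism
\[E^0(\mathcal B)\longrightarrow R[z_1,\ldots,z_\sigma]/(z_1^m,\ldots,z_\sigma^m)\]
which sends the Euler classes of $\xi,\eta,\zeta_i$ to $x_1,x_2,z_i$. For a complex representation $U$ of $\Gamma$, write $e(U)$ for the image of its Euler class. Put $p_i=p(z_i)$. The target is free over its subring
\[R_\sigma=R[p_1,\ldots,p_\sigma]/(p_1^M,\ldots,p_\sigma^M),\]
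with the square-free monomials in the $z_i$ as a basis. Let
\[\Omega=\prod_{i<j}(p_i-p_j)\prod_i(x_2^2-p_i)\in R_\sigma.\]

\begin{lemma}\label{euler}
Let $U,U'$ be complex representations of $\Gamma$ with $e(U)\doteq\Theta$ and $e(U')\doteq\Xi$, where $\Theta,\Xi\in R_\sigma$. Suppose that there is a $\Gamma$-map $Z\times S(U')\to U$ which has no zero $(v,h)$ with $v$ a frame. Then $2^\sigma\Omega\,\Theta\in\Xi R_\sigma$.
\end{lemma}
\begin{proof}
The left sides of \eqref{frame} define a $\Gamma$-map from $Z$ to the sum $U_0$ of the characters $\zeta_i^2$, $\eta\zeta_i$, $\zeta_i\zeta_j$ and $\zeta_i\zeta_j^{-1}$. So the bundle defined by $U\oplus U_0$ has a nowhere vanishing section over the sphere bundle of $U'$ on $\mathcal B$. By the Gysin sequence, $e(U)e(U_0)$ is a multiple of $e(U')$.

Multiply by $\prod_i(x_2+_Fz_i)$ and use \eqref{twoseries} and \eqref{halving}. We find that $\Omega\,\Theta\prod_i(2z_i-c(p_i))$ is a multiple of $\Xi$. Now take the coefficient of $z_1\cdots z_\sigma$ with respect to the above basis.
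\end{proof}

The next lemma eliminates the factors $x_2^2-p_i$.

\begin{lemma}\label{laplace}
Let $g(p)=\sum_{j\ge0}g_jp^j$ have coefficients in $R[x_1^{-1}]$. Put $g_j=0$ for $j<0$, and $d=M-1-\sigma$. Then
\[\det(g_{d+j-i})_{0\le i,j\le\sigma}=\sum_{j=0}^\sigma\pm g_{d+j}\,c_j,\]
where each $c_j$ is the coefficient in $\Omega\prod_ig(p_i)$ of a monomial with all exponents less than $M$.
\end{lemma}
\begin{proof}
The rows of the matrix list the coefficients of $p^d,\ldots,p^{M-1}$ in $g,pg,\ldots,p^\sigma g$. Up to sign, the determinant is unchanged if we use instead $g$ and the series $p^l(x_2^2-p)g$ for $0\le l<\sigma$. Expand along the row of $g$. The minors which occur are coefficients of
\[\det\bigl(p_i^{\,l}(x_2^2-p_i)g(p_i)\bigr)_{1\le i\le\sigma,\ 0\le l<\sigma}=\pm\,\Omega\prod_ig(p_i).\qedhere\]
\end{proof}

\begin{proposition}\label{odd}
Let $(\sigma,P)$ be either $(s,P(s+1,t,u+1))$ or $(t,P(s,t+1,u))$, and put $\kappa=\sigma+\nu(P)$. Let $L\ge7$ be an integer with $2^L\ge mn+\kappa$. Then
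\[m\le6\kappa+50L\qquad\text{or}\qquad\epsilon(a,b,k)\le4\sigma+6\kappa+50L.\]
\end{proposition}
\begin{proof}
Assume that $M>3\kappa+25L$. Let $\cV\subset M_{m,n}$ be a subspace of dimension $\ell=\ell(m,n,k)$ whose non-zero members have rank greater than $k$. Let
\[W=\R^n\oplus(\C^n)^\sigma=N\xi\eta\oplus\bigoplus_in\,\xi\zeta_i.\]
By \eqref{halving}, $e(W)\doteq x_3^N\prod_i(x_1^2-p_i)^N$. By Lemma \ref{drinfeld}, $2^\sigma P\doteq(x_1x_2x_3)^\kappa$.

\smallskip
\emph{The case $\sigma=s$.} Put $A=\lfloor\ell/2\rfloor$. Let $U'=A\xi$ be a subspace of $\cV$ of real dimension $2A$, and let $U=W$. Consider the $\Gamma$-map
\[Z\times S(U')\to U,\qquad(v,X)\mapsto(v_0X,\ldots,v_sX).\]
It has no zero with $v$ a frame, since the kernel of $X$ has dimension less than $2s+1$. Let $g(p)=(x_1^2-p)^N$. By Lemma \ref{euler}, each coefficient $c_j$ in Lemma \ref{laplace} satisfies $2^sx_3^Nc_j\in x_1^AR$.

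Here $d=t$ and $g_j=(-1)^j\binom Njx_1^{2(N-j)}$. By \eqref{jt}, the determinant in Lemma \ref{laplace} is $\pm Px_1^{2(s+1)(u+1)}$. Also $g_{t+j}\in x_1^{2(u+1-s)}R$ for $0\le j\le s$. Therefore
\[2^sP\,x_1^{2s(u+2)}x_3^N\in x_1^AR.\]
Since $x_1,x_2$ is a regular sequence in $D$, it follows that
\[x_3^{N+\kappa}\in\bigl(x_1^{A-2s(u+2)-\kappa},\,x_2^{M-\kappa}\bigr).\]
We have $M-\kappa>25L$ and $N-M=u-s\ge0$. So Proposition \ref{davis} gives
\[A\le2s(u+2)+u-s+3\kappa+25L.\]
Hence $\ell\le2A+1\le ab+4s+6\kappa+50L$.

\smallskip
\emph{The case $\sigma=t$.} Put $q=\lceil(mn-\ell)/2\rceil$, and choose a linear map $\pi:M_{m,n}\to\R^{2q}$ with kernel $\cV$. Let $U=q\xi=\R^{2q}$ and $U'=W$. Consider the $\Gamma$-map
\[Z\times S(U')\to U,\qquad(v,h)\mapsto\pi\Bigl(v_0\otimes h_0+\sum_{i=1}^t\mathrm{Re}(v_i\otimes\bar h_i)\Bigr).\]
If $v$ is a frame, the matrix in brackets is non-zero and has rank at most $2t+1$. So it is not in $\cV$, and Lemma \ref{euler} applies. Let $g(p)=(x_1^2-p)^{-N}$. Multiplying the conclusion of that lemma by $\prod_ig(p_i)$, we get $2^tx_1^qc_j\in x_3^NR$.

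Here $d=s$ and $g_j=\binom{N+j-1}{j}x_1^{-2(N+j)}$. By \eqref{jt}, the determinant in Lemma \ref{laplace} is $Px_1^{-2(t+1)(N+s)}$. Also $g_{s+j}\in x_1^{-2(N+s+t)}R$ for $0\le j\le t$. Therefore
\[2^tP\,x_1^{J}\in x_3^NR,\qquad\text{where }J=\max\{q-2t(N+s-1),\,0\}.\]
Since $x_3,x_2$ is a regular sequence in $D$, it follows that $x_1^{J+\kappa}\in(x_3^{N-\kappa},x_2^{M-\kappa})$. Proposition \ref{davis} gives $J\ge M+N-3\kappa-25L$. In particular $J>0$. Hence
\begin{align*}
\ell\le mn+1-2q&\le 4MN+1-4t(N+s-1)-2M-2N+6\kappa+50L\\
&=ab+4t+6\kappa+50L.\qedhere
\end{align*}
\end{proof}

\noindent
{\em Proof of Theorem \ref{all}}: We may assume that $a\le b$, so that $\mu=a$ or $\mu=k$. Put $H=\mu\log_2((m+n)/\mu)$. Since $4\mu\le m+n$, we have $H\ge\mu$ and $H\ge\log_2(m+n)$. By Lemma \ref{valuation} and the symmetry of $P$,
\begin{equation}\label{small}
\nu(P(s,t,u))=O(H)\quad\text{if }\min\{s,t,u\}\le\mu\text{ and }s+t+u\le2(m+n).
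\end{equation}
All implied constants are absolute.

We first give $a,b,k$ the same parity. If $\mu=k$, apply Lemma \ref{moves}(i) to $a$ and to $b$ as required. Otherwise apply (iii) if $k\not\equiv a\pmod2$, and then (ii) if $b\not\equiv a\pmod 2$. The cost is at most $2\mu$. The parameter equal to $\mu$ is unchanged, and still $a\le b$. If the parameters are now even, Theorem \ref{even} and \eqref{small} complete the proof.

Suppose that they are odd. Apply Proposition \ref{odd} with $\sigma=(\mu-1)/2$, using the pair that corresponds to the parameter equal to $\mu$. By \eqref{small} we have $\kappa=O(H)$, and we may take $L=O(H)$. So either $\epsilon(a,b,k)=O(H)$, as required, or $a+k=O(H)$. In the latter case, Lemma \ref{moves}(i) and (iii) give
\[\epsilon(a,b,k)\le\epsilon(a-1,b+1,k-1)+a+k.\]
The three parameters on the right are even, and one of them is $\mu-1$. Theorem \ref{even} and \eqref{small} show that the right side is $O(H)$. \hfill$\Box$

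\begin{remark}\label{sharp}
(i) For $a=b=2$ and $n$ even, Theorem \ref{even} reads $\ell(n,n,n-2)\le2\nu(n)+2$, which is Causin's bound. It equals $\rho(n)$ when $\nu(n)\equiv3\pmod4$, and is then attained. So the factor $2$ in Theorem \ref{even} cannot be lowered.

(ii) For $n=2^j$ and $1\le a<n$ we have $\ell(n,n,n-a)\ge\rho(n)\ge2j$. So for every fixed $a=b$, the error term in Theorem \ref{all} has the correct order of magnitude for infinitely many $n$. We do not know whether the factor $\mu$ is needed when $\mu$ is unbounded.
\end{remark}

\end{document}
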